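# Non-perturbative analysis of the force between screened chameleon sources

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the static chameleon force among screened bodies of arbitrary smooth shape, keeping the whole potential $V\propto\phi^{-\alpha}$, $\alpha>0$. The force derives from an explicit effective potential, up to a remainder that we bound uniformly, from separations comparable with the size $R$ of the bodies to separations far beyond the Compton wavelength $1/m$. Only the cubic and quartic interactions need to be kept in the bulk. The others add up to a surface term, which also accounts for the thickness of the shell. The logarithmic growth of the cubic correction saturates, and its relative effect on the two-body force never exceeds $O(mR)$. For dense bodies and $\alpha>1$ the surface term has relative size $(mR)^{2/\alpha}$, with a coefficient given in closed form. For $\alpha>2$ it is therefore the largest effect of the self-interactions, although it is absent from existing diagrammatic estimates.

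## 1 Introduction

A light scalar coupled to matter with gravitational strength is compatible with solar system tests only if its force is suppressed. In the chameleon mechanism of Khoury and Weltman [1], the field is pinned inside a large body and only a thin shell sources the exterior profile. The pinning requires a strongly non-linear potential, yet the force is normally computed from a linear exterior equation. It is therefore important to know the error of that computation.

Sanctuary and Sturani [2] addressed this question with the effective field theory method of Goldberger and Rothstein [3]. They treated the bodies as points at a distance $r\ll1/m$, where $m$ is the ambient chameleon mass. The cubic vertex gives the logarithmic potential of [4], which would overtake single exchange at some distance $r_*$. They estimated the higher vertices by power counting and found all corrections negligible for representative parameters.

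Other treatments keep the finite size of the sources. Mota and Shaw [5] obtained the leading far field and two-body force of thin-shell bodies by approximate non-linear methods, and the spherical matching was refined in [6]. Jones-Smith and Ferrer [7] and Pourhasan et al. [8] identified screened bodies with conductors. The two-body problem has been expanded in multipoles for a quadratic effective potential [9], and non-spherical sources and two-body systems have been solved numerically [10, 11]. Exact solutions are known in planar geometry, most recently for arbitrary layers at $\alpha=1$ [12]. To our knowledge, none of these works gives the first non-linear correction to the conductor force with a proved remainder.

We obtain that correction for any number of smooth bodies and every $\alpha>0$. The conductor picture, the planar first integral and the use of the stress tensor to compute forces on screened bodies [13] are known ingredients. The new results are the effective potential (9), the uniform error bound (10) and the two-body law (23). They establish the conclusion of [2] that self-interactions are a small correction throughout the regime of thin shells and $mR\ll1$. They also show that the cubic vertex need not be the leading correction.

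Sec. 2 describes the model and the planar profile. Sec. 3 states and proves the main result, sec. 4 applies it to a pair of bodies, and sec. 5 concludes.

## 2 Screened sources in brief

We work in flat space with static sources. For $V=M^{4+\alpha}\phi^{-\alpha}$, and with the usual linearised matter coupling appropriate to $\beta\phi\ll M_{Pl}$, the field equation is

$$\nabla^2\phi=-\alpha M^{4+\alpha}\phi^{-\alpha-1}+\beta\rho/M_{Pl}.$$

The bodies lie in a medium of uniform density $\rho_\infty$, in which the equilibrium field is $\phi_\infty$ and $m^2=V''(\phi_\infty)$. Put

$$\psi=\phi/\phi_\infty,\qquad u=1-\psi,\qquad D=\rho/\rho_\infty,\qquad p=\alpha+1,\qquad \mu=m^2/p .$$

Then

$$\nabla^2\psi=\mu\,(D-\psi^{-p}),\qquad \psi\to1\ \text{at infinity}.\tag{1}$$

With $\mathcal L=-\nabla^2+m^2$, this is equivalent to

$$\mathcal Lu+N(u)=\mu(D-1),\qquad N(u)=\mu\left[(1-u)^{-p}-1-pu\right].\tag{2}$$

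The function $N$ is non-negative and increasing on $[0,1)$. Its first two Taylor terms are

$$N_0(u)=c_3u^2+c_4u^3,\qquad c_3=\tfrac12(\alpha+2)m^2,\qquad c_4=\tfrac16(\alpha+2)(\alpha+3)m^2 .$$

We write $W$ and $W_0$ for the primitives of $N$ and $N_0$ that vanish at zero.

Since $\psi^{-p}$ is decreasing, eq. (1) obeys the comparison principle. For $D\ge1$ the constants $(\max D)^{-1/p}$ and $1$ are a subsolution and a supersolution. Hence there is a unique solution, with $0\le u<1$, and $u$ decays exponentially. The force on a body $B_1$ is

$$\mathbf F=-\frac{\beta}{M_{Pl}}\int_{B_1}(\rho-\rho_\infty)\nabla\phi\,d^3x=\phi_\infty^2\int_{B_1}\mu(D-1)\nabla u\,d^3x.\tag{3}$$

We consider finitely many bodies $B_i$ with the following properties.

- Each is the closure of a smooth bounded domain with connected complement.
- Each lies in a ball of radius $R$ about a point $\mathbf x_i$, and $|\mathbf x_i-\mathbf x_j|\ge(2+\gamma)R$ for a fixed $\gamma\in(0,1]$.
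- The density in each is an adjustable constant times a fixed smooth positive profile.

The small parameters are

$$\varepsilon=mR,\qquad \delta=\max_{\cup B_i}\frac1{\mu DR^2},\qquad \lambda=\delta+(\mu R^2)^{1/\alpha}.\tag{4}$$

For a homogeneous sphere $\delta=\phi_\infty M_{Pl}/(\beta\rho R^2)$ is the usual thin-shell factor. It equals $\beta_{eff}/3\beta$ in the notation of [2].

Let $\Omega$ be the exterior of the bodies and $\nu$ the normal pointing into $\Omega$. The conductor approximation replaces $u$ by the decaying solution of

$$\mathcal Lh=0\ \text{in }\Omega,\qquad h=1\ \text{on }\partial\Omega.$$

We denote its surface charge density by $\sigma=-\partial_\nu h$.

One cannot simply add vertices to this approximation one at a time. Take a sphere with $mR\to0$, so that $h=R/t$ at radius $t$. Insert once the term of $N$ proportional to $u^j$, $j\ge4$. Its effect on the charge is $-(4\pi)^{-1}\int(1-h)N(h)\,d^3x$ restricted to that term, which is a relative change

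$$-\mu R^2\,\frac{p(p+1)\cdots(p+j-1)}{j!\,(j-2)(j-3)}\ \sim\ -\frac{\mu R^2}{\Gamma(p)}\,j^{\alpha-2}.$$

The sum over $j$ diverges for $\alpha\ge1$. This contribution comes from the neighbourhood of the surface, so long-distance power counting does not detect it.

The sum is performed correctly by the planar problem

$$\Psi''=\mu\left(D\,\mathbf 1_{z<0}-\Psi^{-p}\right),\qquad \Psi(-\infty)=\psi_c\equiv D^{-1/p},\qquad \Psi'(+\infty)=\sigma ,$$

with constant $D$ and $\sigma$. Its zero-boundary-value counterpart is studied in [14]. The first integrals are

$$\Psi'^2=\begin{cases}\sigma^2+2\mu\Psi^{-\alpha}/\alpha,&z>0,\\[2pt] 2\mu\left[\Psi^{-\alpha}/\alpha+D\Psi-(1+1/\alpha)D\psi_c\right],&z<0.\end{cases}$$

They determine an increasing solution, and continuity of $\Psi'$ fixes its surface value:

$$\psi_s=\frac{\sigma^2}{2\mu D}+\Big(1+\frac1\alpha\Big)D^{-1/p}.\tag{5}$$

For $z>0$ we have $d(\Psi-\sigma z)/d\Psi=k(\Psi)$, where

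$$k(t)=1-\Big(1+\frac{2\mu}{\alpha\sigma^2t^\alpha}\Big)^{-1/2}\le\min\Big(1,\frac{\mu}{\alpha\sigma^2t^\alpha}\Big).\tag{6}$$

Integration gives

$$\Psi(z)=\sigma z+b(\sigma)-\int_{\Psi(z)}^1k(t)\,dt,\tag{7}$$

$$b(\sigma)=\psi_s+\int_{\psi_s}^1k(t)\,dt .\tag{8}$$

The offset $b$ will act as an effective boundary value of $\psi$.

## 3 Corrections to the force from the full potential

At each point of $\partial\Omega$, evaluate $b$ with the density just below the surface, and put $S(\sigma)=\int_{1/R}^\sigma b(\sigma')\,d\sigma'$. Define

$$U=\phi_\infty^2\left[\frac12\oint_{\partial\Omega}\sigma\,dA-\oint_{\partial\Omega}S(\sigma)\,dA+\int_\Omega W_0(h)\,d^3x\right].\tag{9}$$

The first term is the energy of the conductors. All three terms are computed from the linear field $h$.

**Theorem.** *Let $\kappa=\min(1,\alpha-1)/6$ if $\alpha>1$, and $\kappa=1/6$ if $\alpha\le1$. Let $r=\min_{j\ne1}|\mathbf x_1-\mathbf x_j|$. For all sufficiently small $\varepsilon$ and $\delta$, the exact force (3) satisfies*

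$$\left|\mathbf F+\nabla_{\mathbf x_1}U\right|\le C\left(\lambda^{1+\kappa}+\varepsilon^2\right)F_*,\qquad F_*=\phi_\infty^2R^2\,\frac{(1+mr)e^{-mr}}{r^2},\tag{10}$$

*where $\nabla_{\mathbf x_1}$ refers to rigid translations of $B_1$. The constant and the smallness threshold depend only on $\alpha$, $\gamma$, and the number, shapes and density profiles of the bodies in units of $R$. They do not depend on the positions, on $mr$, or on any relation between $\varepsilon$ and $\delta$.*

The proof first confines the field between two barriers, then resolves the surface layer, and finally evaluates the stress on a surface between the bodies. We use the maximum principle, the Harnack and Hopf lemmas, and the standard interior and boundary estimates for linear elliptic equations [15].

Set $R=\phi_\infty=1$, so that $m=\varepsilon$, and write

$$\eta=\lambda+\varepsilon^2|\ln\varepsilon|,\qquad \tau=\eta^{1+\kappa}+\varepsilon^2\le C(\lambda^{1+\kappa}+\varepsilon^2).$$

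Note that $\mu\le\lambda^\alpha$ and $(\eta+\varepsilon)^2\le C\tau$. Inside the bodies $D^{-1/p}\le(\mu\delta)^{1/p}\le\lambda$. The letters $c,C$ and all $O(\cdot)$ terms are uniform in the sense of the theorem.

**Linear estimates.** Let $d$ be the distance to the bodies, and put

$$r_i=|\mathbf x-\mathbf x_i|,\qquad y(t)=\frac{e^{-mt}}{1+t},\qquad Y=\sum_iy(r_i),\qquad H=1-h .$$

Consider a decaying solution of $\mathcal Lv=0$ outside a subset of the balls $r_i\le1+\gamma/4$. Comparison with $\sum_ie^{-mr_i}/r_i$ bounds it by $CY$ times its largest boundary value. In particular $h\le CY$.

Schauder estimates bound each derivative of $h$ uniformly up to $\partial\Omega$. Moreover $H$ dominates its $m=0$ counterpart, which is harmonic, positive and at least $1-\sum_i1/r_i$. Harnack chains of bounded length and the Hopf lemma then give

$$c\min(d,1)\le H\le Cd,\qquad c\le\sigma\le C .$$

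Fix $H_0<1/2$ so small that $\mathcal T=\{H<H_0\}$ lies in a collar $d<\gamma/8$, with $d$ smooth and $|\nabla H|\ge c$ on $\mathcal T$.

Let $G$ and $G_\Omega$ be the inverses of $\mathcal L$ in all space and in $\Omega$, the latter with Dirichlet conditions. They preserve positivity, and $G_\Omega\le G$. For any continuous $j\ge0$,

$$G_\Omega\left[j(H)\mathbf 1_{\mathcal T}\right]\le CY\int_0^{H_0}t\,j(t)\,dt.\tag{11}$$

To see this, solve $\Phi''=-j/c^2$ with $\Phi(0)=\Phi'(H_0)=0$, and extend $\Phi$ as a constant beyond $H_0$. Since $-\nabla^2H=m^2h\ge0$, we have $\mathcal L\Phi(H)\ge j(H)\mathbf 1_{\mathcal T}$. The left side of (11) is thus at most $\Phi(H_0)=c^{-2}\int_0^{H_0} tj\,dt$. It solves the homogeneous equation outside $\mathcal T$, which supplies the factor $Y$.

For a radial source $f\ge0$,

$$Gf(t)=\frac1{mt}\int_0^\infty\sinh(mt_<)\,e^{-mt_>}f(t')\,t'\,dt',\tag{12}$$

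where $t_<$ and $t_>$ are the smaller and larger of $t,t'$. Put $\omega(t)=\min\{1,\varepsilon(1+t)|\ln\varepsilon|\}$. Use $\sinh x\le xe^x$ and $E_1(x)\equiv\int_x^\infty e^{-t}dt/t\le e^{-x}\ln(1+1/x)$ in (12). This gives

$$\begin{aligned}G[m^2Y^2]&\le C\varepsilon\sum_i\omega(r_i)\,y(r_i),\\ G\Big[m^2\sum_i\frac{y(r_i)^2}{1+r_i}\Big]&\le C\varepsilon^2|\ln\varepsilon|\,Y,\\ G[m^2Y^4]&\le C\varepsilon^2Y .\end{aligned}\tag{13}$$

The first expression is bounded both by $C\varepsilon Y$ and by $C\varepsilon^2|\ln\varepsilon|$.

We will also need the following consequence of $\mu\le\lambda^\alpha$:

$$\mu\int_0^1t(\lambda+t)^{-p}dt+\int_0^1k(t)\,dt\le C\eta .\tag{14}$$

Indeed, the left side is $O(\lambda)$ for $\alpha>1$, $O(\mu|\ln\mu|)$ for $\alpha=1$, and $O(\mu)$ for $\alpha<1$. Since $|\sigma\partial_\sigma k|\le2k$, it follows that $b$, $\partial_\sigma b$ and the surface gradient of $b$ are all $O(\eta)$.

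**The field on the bodies.** We claim that

$$\psi\le C_0\lambda\quad\text{on every }B_i.\tag{15}$$

Every point of a body belongs to a ball of some fixed radius $a$ contained in that body. Let $t$ be the distance from the centre of this ball. We construct a radial supersolution $\bar\psi$ on $t\le2a$.

For $a\le t\le2a$ take $\bar\psi=f(q)$, where $q=1-a/t$ is harmonic and

$$f''(q)=-16a^2\mu(\lambda+q)^{-p},\qquad f'(1/2)=2 .$$

Then $2\le f'\le2+16a^2/\alpha$. With $A=f'(0)/a$, take

$$\bar\psi=2\lambda+\frac{(t-a+4A\delta)_+^2}{8\delta}\qquad(t\le a).$$

The choice $f(0)=2\lambda+2A^2\delta$ makes $\bar\psi$ continuously differentiable.

Outside the ball, $f\ge\lambda+q$ and $|\nabla q|^2\ge1/(16a^2)$, so $-\nabla^2\bar\psi\ge\mu\bar\psi^{-p}$. Inside it, for small $\delta$, both $\nabla^2\bar\psi$ and $\mu\bar\psi^{-p}$ are at most $1/(2\delta)$, whereas $\mu D\ge1/\delta$. Thus $\bar\psi$ is a supersolution of (1), and $\bar\psi\ge1$ at $t=2a$. Comparison proves (15).

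**A bound on the exterior field.** Since $\mathcal Lu\le0$ in $\Omega$, we have $u\le h$. For a lower bound put $v=(1-C_0\lambda)h$, so that $v\le u$ on $\partial\Omega$. The function $v-G_\Omega N(v)-u$ is non-positive on $\partial\Omega$. Wherever it is positive we have $u<v$, so its image under $\mathcal L$ is $N(u)-N(v)\le0$. Hence

$$v-G_\Omega N(v)\le u\le h .$$

On $\mathcal T$ we have $N(v)\le C\mu(\lambda+H)^{-p}$, and elsewhere $N(v)\le Cm^2Y^2$. Eqs. (11), (13) and (14) now give

$$0\le h-u\le C\min\{\eta,\ (\eta+\varepsilon)Y\}.\tag{16}$$

**The surface layer.** Choose the scales

$$L=\eta^{2/3},\qquad s=\eta^{5/6},\qquad\text{so that}\qquad L^2\ll\eta\ll s\ll L .$$

Fix a surface point $\mathbf x_0$, and let $\sigma$ and $b$ take their values there. Use Cartesian coordinates $(\mathbf x_\parallel,z)$ centred at $\mathbf x_0$, with $z$ along $\nu$. In the cylinder $|\mathbf x_\parallel|<L$, $-s<z<L$, the surface lies between the planes $z=\pm\zeta$, where $\zeta=CL^2$. Eqs. (15) and (16), with the Taylor expansion of $H$, show that $\psi=\sigma z_++O(\eta)$ there.

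Let $D_+$ be the smallest and $D_-$ the largest value of $D$ in the body within distance $3L$ of $\mathbf x_0$. Both equal $D(\mathbf x_0)(1+O(L))$. Let $\Psi_\pm$ be the planar solutions with slope $\sigma$ and density $D_\pm$, evaluated at $z\pm\zeta$. They also equal $\sigma z_++O(\eta)$ in the cylinder.

The half-space of $\Psi_+$ carries less matter than the true body. That of $\Psi_-$ carries more, apart from the omitted ambient medium. Subtracting the field equations, we find that

$$e_+=(\psi-\Psi_+)_+,\qquad e_-=(\Psi_--\psi)_+$$

satisfy $-\nabla^2e_\pm\le\mu$ weakly. They are $O(\eta)$ throughout the cylinder.

On the base $z=-s$ they are much smaller. Put $\psi_\pm=D_\pm^{-1/p}$, and note that $|1-(\psi_\pm/\psi)^p|\ge|\psi-\psi_\pm|/\psi$. Inside the body $\mu D_\pm/\psi\ge c\eta^{-2}$, and the same holds for $\Psi_-$ in its half-space. Therefore each of

$$(\psi-\psi_+)_+,\qquad(\psi_--\psi)_+,\qquad\Psi_--\psi_-$$

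is an $O(\eta)$ function satisfying $\nabla^2f\ge c\eta^{-2}f$ in the ball of radius $s/2$ about any point of the base. Comparison with a multiple of $\sinh(\sqrt c\,t/\eta)/t$ makes its central value exponentially small in $s/\eta=\eta^{-1/6}$. Since $\Psi_+\ge\psi_+$, we obtain $e_\pm\le C\eta^2$ on the base.

Now take

$$\Theta=L^{-2}\left[|\mathbf x_\parallel|^2+3(z+s)(3L-z-s)\right].$$

It is non-negative, is at least one on the top and sides, and obeys $-\nabla^2\Theta=2/L^2$. The maximum principle gives $e_\pm\le C\eta^2+C\eta\Theta$. At the point $\mathbf x_0+s\nu$ we have $\Theta\le18s/L$, so $e_\pm\le C\eta^{7/6}$.

We evaluate $\Psi_\pm$ at this point with (7). The shifts contribute $O(\zeta)$, and replacing $D_\pm$ by $D(\mathbf x_0)$ changes $b$ by $O(\eta L)$. The lower limit of the integral in (7) is comparable with $s$. By (6), that integral is

$$\begin{cases}O(\mu s^{1-\alpha})=O(\eta^{1+(\alpha-1)/6}),&\alpha>1,\\ \mu\sigma^{-2}\ln(1/s)+O(\mu),&\alpha=1,\\ O(\mu),&\alpha<1.\end{cases}$$

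Define $P=0$ for $\alpha\ne1$. For $\alpha=1$ define $P=\mu\sigma^{-2}\chi(d)\ln(1/d)$, with $\sigma$ extended constantly along normals. Here $\chi$ is a fixed cutoff, equal to one near zero, that confines $P$ to $\mathcal T$. Since $H(\mathbf x_0+s\nu)=\sigma s+O(s^2)$ and $h-u=\psi-H$, we have proved

$$h-u=b-P+O(\tau)\qquad\text{on }d=s.\tag{17}$$

**The corrected exterior field.** Let $w$ be the decaying solution of

$$\mathcal Lw=N_0(h)\ \text{in }\Omega,\qquad w=b(\sigma)\ \text{on }\partial\Omega .$$

By (13), $w$ obeys the same bounds as $h-u$ in (16). Its boundary data have Lipschitz norm $O(\eta)$, so the boundary Hölder estimate gives $w=b+O(\eta s^{1/2})$ on $d=s$. Therefore

$$e=u-h+w-P$$

is $O(\tau)$ on $d=s$. For $d>s$ it satisfies $\mathcal Le=N_0(h)-N(u)-\mathcal LP$. We bound this source in three cases.

1. Outside $\mathcal T$, eq. (16) bounds it by $Cm^2[Y^4+(\eta+\varepsilon)Y^2]$. By (13), its potential is $O(\tau Y)$.
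2. In $\mathcal T$, for $\alpha\ne1$, it is bounded by $C\mu(s+H)^{-p}$. By (11), its potential is $O(\mu s^{1-\alpha}Y)$ for $\alpha>1$ and $O(\mu Y)$ for $\alpha<1$. Both are $O(\tau Y)$.
3. In $\mathcal T$, for $\alpha=1$, we have $\psi=\sigma d+O(d^2+\eta)$. The terms $\mu(\sigma d)^{-2}$ in $N(u)$ and $\nabla^2P$ cancel, leaving at most $C\mu[(s+H)^{-1}+\eta(s+H)^{-3}]$. By (11), the potential is $O(\mu(1+\eta/s)Y)=O(\tau Y)$.

The maximum principle on $d>s$ yields $|e|\le C\tau Y$. In particular,

$$u=h-w+O(\tau Y)\qquad\text{outside }\mathcal T.\tag{18}$$

**The force.** Let $\Pi$ be the set of points closer to $\mathbf x_1$ than to any other $\mathbf x_j$. Let $\Sigma$ be its boundary, with outward normal $\mathbf n$. With $Q(f,g)=\nabla f\cdot\nabla g+m^2fg$, define

$$\mathbf B(f,g)=\frac12\int_\Sigma\left[Q(f,g)\,\mathbf n-\partial_nf\,\nabla g-\partial_ng\,\nabla f\right]dA .$$

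The divergence theorem gives

$$2\mathbf B(f,g)=\int_\Pi(\mathcal Lf\,\nabla g+\mathcal Lg\,\nabla f)\,d^3x .\tag{19}$$

The same identity holds with the opposite sign on the complement of $\Pi$. By (2) and (3), the exact force is

$$\mathbf F=\mathbf B(u,u)+\int_\Sigma W(u)\,\mathbf n\,dA .$$

On $\Sigma$ put $t=r_1\ge r/2$ and $l=t/(1+mt)$. There $Y\le Cy(t)$, and

$$l^2m^2Y\le C\varepsilon\min(1,\varepsilon t),\qquad l^2m^2Y^2\le C\varepsilon^2.\tag{20}$$

A ball of radius $cl$ about a point of $\Sigma$ avoids $\mathcal T$, and $Y$ varies by a bounded factor on it. The interior gradient estimate on this ball reads

$$l|\nabla f|\le C\left(\sup|f|+l^2\sup|\nabla^2f|\right).$$

Combined with (20), it shows that on $\Sigma$ the quantity $(|f|+l|\nabla f|)/y$ is $O(1)$ for $f=h$, $O(\eta+\varepsilon)$ for $f=w$, and $O(\tau)$ for $f=e$. Also, by (16) and (20),

$$|W(u)-W_0(h)|\le Cm^2\left[Y^5+(\eta+\varepsilon)Y^3\right]\le C\tau\,l^{-2}y^2 .$$

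The surface $\Sigma$ is contained in finitely many bisecting planes, on each of which $dA=2\pi t\,dt$. Hence

$$\int_\Sigma\frac tr\,l^{-2}y^2\,dA\le\frac Cr\int_{r/2}^\infty\frac{(1+mt)^2e^{-2mt}}{t^2}\,dt\le CF_*.\tag{21}$$

The last step follows by differentiating $(1+mt)e^{-2mt}/t$. As $t/r\ge1/2$, the bound also holds without the factor $t/r$. Substituting (18) into the force, and using $(\eta+\varepsilon)^2\le C\tau$ for $\mathbf B(w,w)$, we find

$$\mathbf F=\mathbf B(h,h)-2\mathbf B(h,w)+\int_\Sigma W_0(h)\,\mathbf n\,dA+O(\tau F_*).\tag{22}$$

**The potential.** It remains to identify the explicit terms in (22) with $-\nabla_{\mathbf x_1}U$. Freeze the boundary function $f=b(\sigma)$ at the given configuration, and carry it along when $B_1$ is translated. Let $h$ and $w$ solve their equations in the displaced domain, with $w=f$ on the boundary. By Green's formula,

$$\Lambda\equiv\int_\Omega\left[\tfrac12Q(h,h)-Q(h,w)+W_0(h)\right]d^3x=\frac12\oint\sigma\,dA-\oint f\sigma\,dA+\int_\Omega W_0(h)\,d^3x .$$

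Since $S'=b$, we have $\nabla_{\mathbf x_1}\Lambda=\nabla_{\mathbf x_1}U$ at the given configuration.

The equations for $h$ and $w$ say that the first expression for $\Lambda$ is stationary under variations of either field that vanish on $\partial\Omega$. Realise the translation by a diffeomorphism that is rigid near $B_1$ and is the identity near the other bodies. The pulled-back fields depend smoothly on the displacement. By stationarity, only the change of variables contributes to the derivative of $\Lambda$.

If $\mathcal I$ denotes the integrand, this contribution is minus the flux of the conserved tensor

$$T_{ab}=\mathcal I\,\delta_{ab}-\partial_ah\,(\partial_bh-\partial_bw)+\partial_aw\,\partial_bh$$

through any surface separating $B_1$ from the other bodies. Its flux through $\Sigma$ is precisely the sum of the explicit terms in (22). This proves the theorem. ∎

## 4 The case of two orbiting bodies

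For two bodies the corrections can be evaluated in closed form. Let $\sigma_i$ be the electrostatic surface density of the isolated body $B_i$ at unit potential. Define its capacity and mean offset by

$$a_i=\frac1{4\pi}\oint\sigma_i\,dA,\qquad \bar b_i=\frac1{4\pi a_i}\oint b(\sigma_i)\,\sigma_i\,dA .$$

For a sphere, $a_i$ is the radius. Let $\mathbf F_{lin}$ be the force derived from the first term of (9), and let

$$\mathbf F_Y=4\pi\phi_\infty^2a_1a_2\,\frac{(1+mr)e^{-mr}}{r^2}\,\frac{\mathbf x_2-\mathbf x_1}{r}.$$

**Corollary.** *Under the hypotheses of the theorem, $\mathbf F_{lin}=\mathbf F_Y+O\big((\varepsilon+R/r)F_*\big)$, and*

$$\begin{aligned}\mathbf F={}&\mathbf F_{lin}-\left[\bar b_1+\bar b_2+\frac{\alpha+2}4\,m(a_1+a_2)\,K(mr)\right]\mathbf F_Y\\&+O\Big(\big(\lambda^{1+\kappa}+\lambda R/r+\varepsilon^2|\ln\varepsilon|\big)F_*\Big),\end{aligned}\tag{23}$$

*where*

$$K(x)=\ln3-E_1(x)+\frac{1-x}{1+x}\,e^{2x}E_1(3x).$$

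*The function $K$ increases from $0$ to $\ln3$, and $K(x)\le2x$.*

*Proof.* Again set $R=\phi_\infty=1$. Let $v$ be a decaying solution of $\mathcal Lv=0$ in $\Omega$, with boundary data $|f|\le1$. Let $v_i$ be the decaying harmonic function outside $B_i$ with the same data on $\partial B_i$.

On the sphere $r_i=T\equiv\min(r/2,1/m)$, both functions are $O(1/T)$. Inside it, $\nabla^2(v-v_i)=O(m^2/r_i)$. The barrier $C/T+Cm^2(T-r_i)$ gives $v-v_i=O(\varepsilon+1/r)$ there. For $f=1$, boundary estimates then give $\sigma=\sigma_i+O(\varepsilon+1/r)$.

Multiply $v$ by a cutoff that vanishes for $r_i\le1+\gamma/8$ and equals one when both $r_i\ge1+\gamma/4$. The product is $G$ applied to a bounded source in two shells. By the preceding comparison and Green's formula, the source in shell $i$ has integral $\oint f\sigma_i\,dA+O(\varepsilon+1/r)$. Expanding the Yukawa kernel about $\mathbf x_i$ gives, outside the unit balls,

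$$v=\sum_i\frac{e^{-mr_i}}{4\pi r_i}\oint f\sigma_i\,dA+O\Big((\varepsilon+1/r)Y+\sum_i\frac{y(r_i)}{1+r_i}\Big).\tag{24}$$

Put $Z_i=a_ie^{-mr_i}/r_i$ and $Z=Z_1+Z_2$, and split $w=w_b+G_\Omega N_0(h)$ with $\mathcal Lw_b=0$. On $\Sigma$, eq. (24) gives

$$h=Z+O\big((\varepsilon+1/r)y\big),\qquad w_b=\bar b_1Z_1+\bar b_2Z_2+O\big(\eta(\varepsilon+1/r)y\big).$$

Gradient bounds follow as in sec. 3. By (19), $\mathbf B(Z_i,Z_i)=0$ and $2\mathbf B(Z_1,Z_2)=\mathbf F_Y$. Together with (21), this proves the assertion about $\mathbf F_{lin}=\mathbf B(h,h)$ and gives the terms $\bar b_i$ in (23).

We next replace $G_\Omega N_0(h)$ by $w_3=G[c_3Z^2]$. By (13), the quartic vertex and the change from $G_\Omega$ to $G$ each cost $O(\varepsilon^2|\ln\varepsilon|\,y)$ on $\Sigma$. The source inside the unit balls has absolute integral $O(\varepsilon^2)$. Outside them, (24) and (13) bound the effect of replacing $h$ by $Z$. The total error on $\Sigma$ is

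$$O\big([\varepsilon^2|\ln\varepsilon|+(\varepsilon+1/r)\,\varepsilon\,\omega(t)]\,y\big)=O\big(\varepsilon^2|\ln\varepsilon|\,(t/r)\,y\big).$$

The same relative factor controls the replacement of $h$ by $Z$ in $\mathbf B(h,w_3)$. By (20), it also controls the replacement of $W_0(h)$ by $c_3Z^3/3$. Eq. (21) bounds the resulting force error by $C\varepsilon^2|\ln\varepsilon|F_*$.

Apply (19) to $Z_2$ in $\Pi$ and to $Z_1$ in its complement $\Pi^c$. The remaining contribution to the force is

$$c_3\left[\int_{\Pi^c}Z^2\nabla Z_1-\int_\Pi Z^2\nabla Z_2+\frac13\int_\Sigma Z^3\mathbf n\right]=c_3\int_{\mathbb R^3}\left(Z_2^2\nabla Z_1-Z_1^2\nabla Z_2\right).$$

The equality holds because the volume integrands on the two sides differ by $\nabla(Z_1^2Z_2+Z_1^3/3)$ in $\Pi^c$ and by $-\nabla(Z_1Z_2^2+Z_2^3/3)$ in $\Pi$. These gradients cancel the surface term.

The right side is $-\nabla_{\mathbf x_1}U_3$, where $U_3=c_3\int(Z_1^2Z_2+Z_1Z_2^2)$. This convolution is familiar from second-order Debye–Hückel theory, and (12) evaluates it:

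$$U_3=2\pi c_3a_1a_2(a_1+a_2)\,\frac{e^{-x}[\ln3-E_1(x)]+e^xE_1(3x)}{x},\qquad x=mr .$$

Differentiation gives the term containing $K$ in (23). Finally, $K(0^+)=0$, $K(\infty)=\ln3$, and

$$K'(x)=\frac{2e^{-x}}{1+x}-\frac{2x^2e^{2x}E_1(3x)}{(1+x)^2}.$$

Since $E_1(3x)\le e^{-3x}/(3x)$, we have $0<K'\le2$. ∎

For $mr\ll1$ we have $K\simeq2mr$, which is the logarithmic potential of [2, 4]. Extrapolating this behaviour would give a crossover at

$$r_*=\frac{2}{(\alpha+2)m^2(a_1+a_2)}.$$

But $mr_*$ is of order $1/\varepsilon$, so $K$ saturates long before $r_*$ is reached. There is no crossover for any parameters in the regime of the theorem.

The surface term has two simple limits for $\alpha>1$. If $\delta\gg\varepsilon^{2/\alpha}$, the first term of (5) dominates. A homogeneous sphere of radius $R$ then has $\bar b\simeq\delta/2$. This is the first correction in shell thickness implied by the profile of [1].

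If $\delta\ll\varepsilon^{2/\alpha}$, the exterior self-interactions dominate. Rescaling $t$ in (8) and integrating by parts gives a Beta function:

$$b(\sigma)=I_\alpha\Big(\frac{2\mu}{\alpha\sigma^2}\Big)^{1/\alpha}(1+o(1)),$$

$$I_\alpha=\int_0^\infty\left[1-(1+t^{-\alpha})^{-1/2}\right]dt=\frac{\Gamma(1-1/\alpha)\,\Gamma(1/2+1/\alpha)}{\sqrt\pi}.$$

For any smooth shape we therefore obtain

$$\bar b_i=I_\alpha\left[\frac{2m^2}{\alpha(\alpha+1)}\right]^{1/\alpha}\frac{\oint\sigma_i^{\,1-2/\alpha}\,dA}{4\pi a_i}\,(1+o(1)).\tag{25}$$

The shape factor is $a_i^{2/\alpha}$ for a sphere. At $\alpha=2$ it is the area divided by $4\pi a_i$.

Every vertex in (2) is proportional to $m^2$, yet (25) is a fractional power of $m^2$. For $r\gg R$ it exceeds the remainder in (23), so this power is the true order of the surface correction. For $\alpha>2$ it exceeds the cubic term at every such distance. For $1<\alpha\le2$ it does so when $r/R\ll\varepsilon^{2/\alpha-2}$.

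At $\alpha=1$ and $\delta\lesssim\varepsilon^2$, eq. (8) gives $b=\mu\sigma^{-2}\ln(1/\mu R^2)+O(\varepsilon^2)$. This term is larger than the remainder in (10), but comparable with the remainder in the simplified formula (23).

As an illustration of the orders of magnitude, take $\alpha=4$, $\beta=1$, $M=2.4$ meV and $\rho_\infty=10^{-24}\,{\rm g/cm^3}$. Then $\phi_\infty\simeq300$ eV and $1/m\simeq3.6\times10^{10}$ m. A homogeneous sphere with the radius and density of the Moon has $\varepsilon\simeq5\times10^{-5}$. Tab. 1 lists its contributions to the fractional reduction of the force.

| Origin | Leading expression | Value |
|---|---|---|
| Shell thickness alone | $\delta/2$ | $3\times10^{-16}$ |
| Cubic vertex, at saturation | $\frac14(\alpha+2)\,\varepsilon\ln3$ | $8\times10^{-5}$ |
| Surface layer | $I_\alpha[2\varepsilon^2/(\alpha(\alpha+1))]^{1/\alpha}$ | $3\times10^{-3}$ |

*Table 1: Leading terms for a lunar-sized sphere, with the parameters given in the text.*

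All three effects are small, but the largest is the one missed by the point-particle estimate.

## 5 Conclusions

We have derived the force among screened bodies from the full inverse power-law potential, with an error bound uniform in their separation. To the stated accuracy, the bodies behave as conductors whose boundary value is shifted by $b(\sigma)$, interacting through cubic and quartic vertices in the surrounding medium. The cubic correction is bounded at all distances. For dense bodies and steep potentials, the leading departure from the conductor force is instead the surface correction (25). Both weaken the attraction between distant bodies, so constraints based on the thin-shell force are unchanged at leading order.

The theorem concerns classical static fields, a linear matter coupling and a uniform ambient medium. It requires smooth, thin-shell bodies that are small compared with the ambient Compton wavelength. We have not computed the constant in (10) or optimised $\kappa$. Sharp edges, extended atmospheres and nearly touching bodies would require a separate analysis.
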